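\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Dicke States for $N$ Accelerated Two-Level Atoms at Arbitrary Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formation of Dicke states by $N$ two-level atoms that follow identical, spatially shifted Rindler trajectories and interact with all modes of a massless scalar field in $1+1$ dimensions. Each atom falls behind the horizons of the atoms ahead of it. We show that this makes the atoms a cascaded system, with a master equation that does not contain their separations and whose error is of second order in the coupling at all times. For two atoms we obtain the symmetric, antisymmetric and joint excitation probabilities in closed form. The first two start in the ratio $3:1$, and the state stays separable. For $N$ atoms, those in front shadow those behind. Finally, counting the emitted photons prepares any symmetric Dicke state. At large acceleration the fidelity tends to one, while the success probability has a lower bound independent of $N$. For the $W$ state this bound is $1/8$.
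\end{abstract}

\maketitle

\section{Introduction}

Uniformly accelerated atoms respond to the Minkowski vacuum as they would to thermal radiation at the Unruh temperature \cite{Unruh,Crispino}. For an inertial observer each excitation comes with the emission of a photon \cite{UnruhWald}, which has made acceleration radiation a subject of quantum optics \cite{Scully}. When several atoms are accelerated, the emission can leave them in a collective state. The basic examples are the Dicke states \cite{Dicke}, in which a fixed number of excitations is shared by the ensemble.

Master equations for accelerated two-level atoms are known when all atoms are at rest in one Rindler frame, whether on a common worldline \cite{Benatti,Acquaviva}, displaced transversely \cite{Kaplanek}, or at different Rindler positions \cite{Richter}. Equally accelerated atoms that are displaced along their direction of motion, like Bell's spaceships, have no such frame, and Ref.~\cite{Richter} explicitly excludes them. Their correlations have been studied at lowest order in the coupling \cite{Salton,Liu}, as has one-way signalling across an acceleration horizon \cite{Jonsson}. Nonperturbative equations on general trajectories are available for harmonic oscillators \cite{Raval}.

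Recently, Shaukat \emph{et al.} \cite{Shaukat} treated two-level atoms on these shifted trajectories perturbatively, for one field frequency. For two atoms at distance $d$ they found symmetric and antisymmetric excitation probabilities proportional to $\cos^2(kd/2)$ and $\sin^2(kd/2)$, and gave a fourth-order expression for joint excitation. For $N$ atoms they found that one excitation is $N$ times as likely as for a lone atom. The entangled Dicke states so obtained have one excitation, occur with perturbatively small probability, and require tuned spacings. What the full field does over times long enough to excite the atoms appreciably was left open.

This paper answers that question. We show that the horizons produce a cascaded system of the kind introduced by Gardiner and Carmichael \cite{Gardiner,Carmichael}, and we derive its master equation, including photon counting, with an error bound. We then obtain the two-atom probabilities to all orders in the product of decay rate and time, and find the corrections to the $N$-atom law. Lastly, we show that Dicke states with any number of excitations can be prepared with finite probability and fidelity close to one, without tuning the positions. Heralding a collective excitation by a photon is a familiar idea \cite{DLCZ}. Here the only drive is the acceleration.

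\section{Theoretical Model}

We set $\hbar=c=1$ and consider $N\ge2$ identical atoms with ground states $\ket{g_j}$, excited states $\ket{e_j}$ and transition frequency $\omega$. They follow the trajectories of Ref.~\cite{Shaukat},
\begin{equation}
t=\frac1a\sinh a\tau,\qquad z_j=\frac1a\cosh a\tau+d_j,\qquad d_1>d_2>\dots>d_N ,
\end{equation}
and $\delta$ denotes the smallest spacing $d_j-d_{j+1}$. Each atom has a real smooth profile $F(\xi)$ in its own Rindler coordinate, supported in $|\xi|\le\xi_0$, with Fourier transform $\hat F(\omega)\neq0$. In terms of $v=t+z$ and $u=t-z$, atom $j$ occupies the points
\begin{equation}
v=d_j+\frac1a e^{a(\tau+\xi)},\qquad u=-d_j-\frac1a e^{-a(\tau-\xi)} .\label{tube}
\end{equation}
The field contains all left-moving and right-moving modes,
\begin{equation}
\Phi=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\left(\hat a^L_ke^{-ikv}+\hat a^R_ke^{-iku}+{\rm H.c.}\right),
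\end{equation}
and the interaction Hamiltonian of atom $j$ is
\begin{equation}
H_j(\tau)=\lambda\mu_j(\tau)B_j(\tau),\qquad
\mu_j=\sigma_je^{-i\omega\tau}+\sigma_j^\dagger e^{i\omega\tau},\qquad
B_j=\int d\xi\,F(\xi)\,\partial_\tau\Phi ,
\end{equation}
with $\sigma_j=\ket{g_j}\bra{e_j}$. Coupling to $\partial_\tau\Phi$ is the usual way to avoid the infrared divergence of the full field \cite{Louko}. For pointlike atoms and adiabatic switching, integration by parts shows that it reproduces the first-order amplitudes of Ref.~\cite{Shaukat} up to a phase, with their coupling $\chi$ equal to $\lambda\omega$.

The field starts in the Minkowski vacuum $\ket0$ and the atoms in a state $\rho_0$. The interaction acts for $\tau_0\le\tau\le\tau_0+T$, where
\begin{equation}
a\delta\ge2e^{a(\xi_0-\tau_0)} .\label{cond}
\end{equation}
Any distinct positions satisfy Eq.~(\ref{cond}) for large enough $\tau_0$. If $\delta\ge2e^{a\xi_0}/a$, the atoms may start from rest at $\tau_0=0$.

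By Eqs.~(\ref{tube}) and (\ref{cond}), atom $j$ stays in the strip $-d_j-\delta/2\le u<-d_j$. These strips are disjoint, and $u$ cannot decrease along a signal. Hence no atom can influence an atom ahead of it. Causality then fixes the evolution operator, at any coupling strength, to be
\begin{equation}
U=U_N\cdots U_2U_1,\qquad U_j=\mathcal T\exp\Big[-i\int_{\tau_0}^{\tau_0+T}d\tau\,H_j(\tau)\Big].\label{U}
\end{equation}

We also keep a record of the emitted Minkowski photons. Write $k=ae^{-as}$ and describe a left-moving photon by a wave function in $L^2(ds)$. The boost generator is $K=i\partial_s$, and its eigenfunctions $k^{i\nu/a}$ are the Unruh modes \cite{Unruh}. An ideal counter measures $\nu$ for each left-moving photon. It labels the photon $\downarrow$ with probability $\theta(\nu)$ and $\uparrow$ otherwise, where $\theta$ is a smooth step from $0$ for $\nu\le-\omega/2$ to $1$ for $\nu\ge\omega/2$. A second counter registers the right-moving photons. For complex $\zeta=(\zeta_\uparrow,\zeta_\downarrow,\zeta_R)$ with entries of modulus at most one, let $\hat Z$ apply
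\begin{equation}
Z(K)=\zeta_\downarrow\theta(K)+\zeta_\uparrow[1-\theta(K)]
\end{equation}
to every left-moving photon, and the factor $\zeta_R$ to every right-moving one. Then $\|\hat Z\|\le1$. The coefficients of the power series in $\zeta$ of
\begin{equation}
\rho_\zeta=\Tr_{\rm field}\big[\hat Z\,U(\rho_0\otimes\ket0\bra0)U^\dagger\big]\label{gen}
\end{equation}
are the unnormalized atomic states for given counts. Setting $\zeta=(1,1,1)$ gives the reduced state of the atoms.

To evaluate Eq.~(\ref{gen}) we need the field correlations. Let $g(v)=F(a^{-1}\ln av)$ for $v>0$ and $g=0$ otherwise, and let $\hat g(p)=\int dv\,g(v)e^{ipv}$. The left-moving part of $B_j(\tau)$ is $\partial_v\Phi$ integrated against $g((v-d_j)e^{-a\tau})$. It creates the wave packet
\begin{equation}
f_{j,\tau}(s)=f(s-\tau)e^{ikd_j},\qquad f(s)=i\sqrt{\frac a{4\pi}}\;p\,\hat g(p),\qquad p=ae^{-as}.
\end{equation}
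Since $\hat g$ is smooth and rapidly decreasing, $f$ is a Schwartz function. Moreover,
\begin{equation}
f_{j,\tau}(s)=f(s-\tau)+e^{-a\tau}h_{j,\tau}(s-\tau),\qquad
h_{j,\tau}(s)=e^{a\tau}\big[\exp(ipd_je^{-a\tau})-1\big]f(s).
\end{equation}
The factor multiplying $f$ and its $s$ derivatives are bounded by polynomials in $p$, uniformly for $\tau\ge\tau_0$. Thus the $h_{j,\tau}$ form a bounded family of Schwartz functions. The multiplier $Z(K)$ is smooth with bounded derivatives, so it preserves such families, and
\begin{equation}
\langle f_{l,\tau},Z(K)f_{j,\tau'}\rangle=\int\frac{d\nu}{2\pi}e^{-i\nu(\tau-\tau')}Z(\nu)S(\nu)
+O\!\left(\frac{e^{-a\tau}+e^{-a\tau'}}{(1+|\tau-\tau'|)^3}\right)\label{left}
\end{equation}
for all $j$ and $l$. Here $S$ is the spectrum seen by one atom. The vacuum correlation $-1/[4\pi(v-v'-i0)^2]$ of $\partial_v\Phi$ becomes $-a^2/[16\pi\sinh^2(a(\tau-\tau'-i0)/2)]$ in proper time. Its standard Fourier transform \cite{Crispino}, with the profile included, is
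\begin{equation}
S(\nu)=\frac{\nu\,|\hat F(\nu)|^2}{2(1-e^{-2\pi\nu/a})} .
\end{equation}
We write $\lambda^2S(\omega)=\gamma(n+1)$ and $\lambda^2S(-\omega)=\gamma n$, where
\begin{equation}
\gamma=\tfrac12\lambda^2\omega|\hat F(\omega)|^2,\qquad n=\frac1{e^{2\pi\omega/a}-1}.
\end{equation}

The right-moving part $B^R_j(\tau)$ is $\partial_u\Phi$ integrated against $g(-(u+d_j)e^{a\tau})$. Its autocorrelation has the same spectrum $S$. For different atoms the test functions are at least $\delta/2$ apart and have $L^1$ norms $e^{-a\tau}\|g\|_1$, so
\begin{equation}
|\langle B^R_l(\tau)B^R_j(\tau')\rangle|\le\frac{\|g\|_1^2}{\pi\delta^2}\,e^{-a(\tau+\tau')},\qquad l\ne j.\label{right}
\end{equation}
The remainder in Eq.~(\ref{left}) and the bound (\ref{right}) are both integrable over $\tau,\tau'\ge\tau_0$. Up to these terms, the atoms share one left-moving bath and each has its own right-moving bath.

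We now expand $U$ and $U^\dagger$ in Eq.~(\ref{gen}) and apply Wick's theorem. The series converges absolutely, because the correlations are bounded and the term with $m$ contractions is at most $({\rm const}\,\lambda^2T^2)^m/m!$. There are three kinds of contraction:
\begin{enumerate}
\item Two vertices of $U$ have weight $-\lambda^2\langle BB\rangle$. The operators are ordered as in Eq.~(\ref{U}), that is, by atom first and by time within one atom.
\item Two vertices of $U^\dagger$ have the complex conjugate weight.
\item A vertex $(l,\tau)$ of $U^\dagger$ and a vertex $(j,\tau')$ of $U$ have weight $\lambda^2\langle B_l(\tau)\hat ZB_j(\tau')\rangle$.
\end{enumerate}
Operators of different atoms commute, so all the atomic factors can be ordered in $\tau$. Let $M_\alpha(\tau)$ denote multiplication by one of the $\mu_j(\tau)$ from the left or the right, and let $W_{\alpha\beta}(\tau,\tau')$ be the weights for $\tau>\tau'$. By Eqs.~(\ref{left}) and (\ref{right}),
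\begin{equation}
\Gamma_i=\sup_\tau\sum_{\alpha\beta}\int_{\tau_0}^\tau d\tau'\,(\tau-\tau')^i\,|W_{\alpha\beta}(\tau,\tau')|=O(\lambda^2),\qquad i=0,1,
\end{equation}
uniformly in $\zeta$.

The next estimate adapts an argument of Nathan and Rudner \cite{Nathan,Agerskov} to the ordering (\ref{U}) and to photon counting. Let $\rho(\tau)$ be Eq.~(\ref{gen}) with final time $\tau$, and let $\rho(\tau|\beta,\tau')$ be the same series with an additional factor $M_\beta(\tau')$. Any such series, with any number of insertions, has the form (\ref{gen}) with $U$ and $U^\dagger$ replaced by two other unitaries, because $\mu_j$ is unitary. Its trace norm is therefore at most one. Differentiation with respect to the final time gives
\begin{equation}
\dot\rho(\tau)=\sum_{\alpha\beta}\int_{\tau_0}^\tau d\tau'\,W_{\alpha\beta}(\tau,\tau')M_\alpha(\tau)\rho(\tau|\beta,\tau').
\end{equation}
The derivative of $\rho(\tau|\beta,\tau')$ has the same form with one more insertion. Both quantities thus change at a rate at most $\Gamma_0$. Since $\rho(\tau'|\beta,\tau')=M_\beta(\tau')\rho(\tau')$, we have
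$\|\rho(\tau|\beta,\tau')-M_\beta(\tau')\rho(\tau)\|_1\le2\Gamma_0(\tau-\tau')$. It follows that, at all times,
\begin{equation}
\|\dot\rho-\mathcal L(\tau)\rho\|_1\le2\Gamma_0\Gamma_1=O(\lambda^4),\qquad
\mathcal L(\tau)=\sum_{\alpha\beta}\int_{\tau_0}^\tau d\tau'\,W_{\alpha\beta}M_\alpha(\tau)M_\beta(\tau').\label{redfield}
\end{equation}

In $\mathcal L(\tau)$ we separate the integrable terms of Eqs.~(\ref{left}) and (\ref{right}) and extend the remaining integral to $\tau'=-\infty$. The stationary correlations have a finite first moment, so
\begin{equation}
\mathcal L(\tau)=\mathcal L_\zeta+\lambda^2(e^{2i\omega\tau}A_++e^{-2i\omega\tau}A_-)+\mathcal R(\tau),\qquad
\int_{\tau_0}^\infty\|\mathcal R\|\,d\tau=O(\lambda^2),
\end{equation}
with constant maps $A_\pm$. The constant part $\mathcal L_\zeta$ has three sources. Two vertices of $U$ on the same atom give one-sided Fourier transforms, that is, damping and a Lamb shift $\Delta\propto\lambda^2$. For two vertices of $U$ on atoms $j<l$, both time orders carry the same correlation $\langle B_lB_j\rangle$. They add up to a full Fourier transform, $-\lambda^2[S(\omega)\sigma_l^\dagger\sigma_j+S(-\omega)\sigma_j^\dagger\sigma_l]$. Contractions between $U$ and $U^\dagger$ also give full transforms, with $Z(\omega)=\zeta_\downarrow$ and $Z(-\omega)=\zeta_\uparrow$. With $J=\sum_j\sigma_j$ and $\hat N=\sum_j\sigma_j^\dagger\sigma_j$, the result is
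\begin{align}
\mathcal L_\zeta\rho&=G\rho+\rho G^\dagger+\gamma(n+1)\Big[\zeta_\downarrow J\rho J^\dagger+\zeta_R\sum_j\sigma_j\rho\sigma_j^\dagger\Big]
+\gamma n\Big[\zeta_\uparrow J^\dagger\rho J+\zeta_R\sum_j\sigma_j^\dagger\rho\sigma_j\Big],\label{Lz}\\
G&=-\gamma(nN+\hat N)-i\Delta\hat N-\gamma\sum_{j<l}\big[(n+1)\sigma_l^\dagger\sigma_j+n\,\sigma_j^\dagger\sigma_l\big].\nonumber
\end{align}
Without counting, and with $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$, this is the cascaded generator
\begin{align}
\mathcal L\rho&=-i[H_c+\Delta\hat N,\rho]+\gamma(n+1)\mathcal D[J]\rho+\gamma n\mathcal D[J^\dagger]\rho
+\gamma\sum_j\big((n+1)\mathcal D[\sigma_j]+n\mathcal D[\sigma_j^\dagger]\big)\rho,\label{ME}\\
H_c&=\frac{i\gamma}2\sum_{j<l}(\sigma_j^\dagger\sigma_l-\sigma_l^\dagger\sigma_j).\nonumber
\end{align}
The positions enter only through their order.

To remove the oscillating terms, put $\tilde\rho=\rho-\lambda^2(e^{2i\omega\tau}A_+-e^{-2i\omega\tau}A_-)\rho/2i\omega$. Then $\tilde\rho-\rho=O(\lambda^2)$, and Eq.~(\ref{redfield}) gives
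\begin{equation}
\dot{\tilde\rho}=\mathcal L_\zeta\tilde\rho+\mathcal R\rho+O(\lambda^4).\label{tilde}
\end{equation}
The maps $e^{\mathcal L_\zeta T}$ are uniformly bounded, since their coefficients in $\zeta$ are completely positive and sum to a trace-preserving map. Duhamel's formula then bounds the error by $O(\lambda^2+\lambda^4T)$.

Without counting, the term $\lambda^4T$ can be removed. A finite-dimensional Lindblad semigroup relaxes to a unique stationary state if its jump operators span a self-adjoint set with trivial commutant \cite{Spohn}. This holds here because they include every $\sigma_j$ and $\sigma_j^\dagger$. As $\mathcal L\propto\lambda^2$, traceless operators decay at a rate proportional to $\lambda^2$. The $O(\lambda^4)$ term in Eq.~(\ref{tilde}) therefore contributes only $O(\lambda^2)$ to the traceless part of the error. The trace of the error is $\Tr\tilde\rho-1=O(\lambda^2)$. We conclude that, for all $T\ge0$ and small $\lambda$,
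\begin{equation}
\big\|\rho_\zeta-e^{\mathcal L_\zeta T}\rho_0\big\|_1\le C\lambda^2(1+\lambda^2T),\qquad
\big\|\rho_{(1,1,1)}-e^{\mathcal LT}\rho_0\big\|_1\le C\lambda^2 .\label{bound}
\end{equation}
The constant $C$ depends on $N$, $a$, $\omega$, $F$, $\tau_0$ and the positions, but not on $\lambda$, $T$, $\zeta$ or $\rho_0$. From now on all atoms start in their ground states, and probabilities refer to the limit $\lambda\to0$ at fixed $\gamma T$. By Eq.~(\ref{bound}) they differ from the exact ones by $O(\lambda^2)$. The state is then block diagonal in $\hat N$, so $\Delta$ drops out.

We first determine the probabilities of the two-atom states $\ket s,\ket a=(\ket{e_1g_2}\pm\ket{g_1e_2})/\sqrt2$. Define
\begin{equation}
r=\frac1{2n+1}=\tanh\frac{\pi\omega}a,\qquad \bar p=\frac{1-r}2,\qquad y=\frac{\gamma T}r ,
\end{equation}
so that $\bar p$ is the thermal excitation probability. For operators $X$ of atom 1 and $Y$ of atom 2, the cross terms of Eq.~(\ref{ME}) contribute
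\begin{equation}
\gamma\big\langle[(n+1)X\sigma_1-n\sigma_1X]\,[\sigma_2^\dagger,Y]\big\rangle
+\gamma\big\langle[(n+1)\sigma_1^\dagger X-nX\sigma_1^\dagger]\,[Y,\sigma_2]\big\rangle
\end{equation}
to $d\langle XY\rangle/dT$. Let $\hat q_j=\sigma_j^\dagger\sigma_j-\bar p$, $q_j=\langle\hat q_j\rangle$, $q_{12}=\langle\hat q_1\hat q_2\rangle$ and $\kappa=\langle\sigma_1^\dagger\sigma_2\rangle$, which remains real. With primes denoting $d/dy$, these obey the closed system
\begin{equation}
q_1'=-2q_1,\qquad q_2'=-2q_2-2r\kappa,\qquad
\kappa'=-2\kappa+2q_{12}-rq_1,\qquad q_{12}'=-4q_{12}+(1-r^2)\kappa ,\label{ode}
\end{equation}
with initial values $q_j=-\bar p$, $\kappa=0$ and $q_{12}=\bar p^2$. Substituting $\kappa=e^{-2y}Q$ gives $Q''+2Q'-2(1-r^2)Q=2r\bar p$, with $Q(0)=0$ and $Q'(0)=\bar p$. The solution is
\begin{equation}
Q(y)=\frac1{2(1+r)}\Big[e^{-y}\Big(r\cosh\eta y+\frac{1+r-r^2}\eta\sinh\eta y\Big)-r\Big],\qquad \eta=\sqrt{3-2r^2}.
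\end{equation}
Integrating the equation for $Q$ once gives $\int_0^yQ$, and hence the excitation probabilities $p_j=\bar p+q_j$:
\begin{equation}
p_1=\bar p(1-e^{-2y}),\qquad p_2=p_1-\frac{re^{-2y}}{1-r^2}\big[Q'+2Q-\bar p(1+2ry)\big].
\end{equation}
The joint excitation probability and the probabilities of $\ket s$ and $\ket a$ are
\begin{align}
P_{ee}&=\tfrac12e^{-2y}(Q'-r\bar p)+\bar p(p_1+p_2)-\bar p^2,\label{Pee}\\
P_{s,a}&=\tfrac12(p_1+p_2)-P_{ee}\pm e^{-2y}Q .\label{Psa}
\end{align}
These hold for every acceleration and every time. At short times,
\begin{equation}
P_s\simeq3\gamma nT,\qquad P_a\simeq\gamma nT,\qquad P_{ee}\simeq5(\gamma nT)^2 .\label{short}
\end{equation}

The ratio $3:1$ can be understood from the fringes of Ref.~\cite{Shaukat}. A left-moving photon emitted at proper time $\tau$ has $k\propto e^{-a\tau}$, so $\cos^2(kd/2)\to1$. A right-moving photon has $k\propto e^{a\tau}$, so both fringes average to $1/2$. The full field therefore gives $P_s:P_a=(1+\frac12):\frac12$ at any separation.

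We turn to $N$ atoms, and let $\ket{D_m}$ be the normalized equal superposition of all states with $m$ excitations, so that $\ket{D_1}$ is the $W$ state. We work to first order in the Planck factor $n$ and to all orders in $y=\gamma T$. The one-excitation block of $\rho$ is $nR+O(n^2)$, and Eq.~(\ref{Lz}) gives
\begin{equation}
\dot R=G_0R+RG_0^\dagger-G_0-G_0^\dagger,\qquad G_0=-\gamma(1-E)^{-1},
\end{equation}
where $E$ shifts the excitation from atom $j$ to atom $j+1$ and $E^N=0$. Thus $R=1-e^{G_0T}e^{G_0^\dagger T}$. As for emitters on a chiral waveguide \cite{Kornovan,Kumlin}, the propagator follows from the generating function of the Laguerre polynomials $L_m$,
\begin{equation}
e^{-yw/(1-w)}=\sum_{m\ge0}\Lambda_mw^m,\qquad \Lambda_m=L_m(y)-L_{m-1}(y),\qquad L_{-1}=0 .\label{Lag}
\end{equation}
It is $e^{G_0T}=e^{-y}\sum_m\Lambda_mE^m$. Up to $O(n^2)$ we obtain
\begin{align}
\Pr(W)&=n\Big[1-\frac{e^{-2y}}N\sum_{m=0}^{N-1}L_m(y)^2\Big],\\
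\Pr(\text{1 excited of }N)&=n\sum_{j=1}^N\Big[1-e^{-2y}\sum_{m=0}^{j-1}\Lambda_m^2\Big].
\end{align}
The function in Eq.~(\ref{Lag}) is bounded in the unit disk and has modulus $e^{y/2}$ on its boundary, so Parseval's identity gives $\sum_m\Lambda_m^2=e^y$. Also $\Lambda_0=1$ and $\Lambda_1=-y$. At this order in $n$ and for $y>0$, the ratio
\begin{equation}
\frac{\Pr(\text{1 excited of }N)}{N\Pr(\text{lone atom excited})}
\end{equation}
is therefore below one for every $N\ge2$, and it decreases to $1/(1+e^{-y})$ as $N\to\infty$. The law of Ref.~\cite{Shaukat} is recovered as $y\to0$ at fixed $N$. Beyond that limit the leading atoms absorb the left-moving Unruh radiation, and atoms far behind them are excited at half the initial rate.

The joint excitation probability (\ref{Pee}) also decides whether two atoms become entangled. In the equations (\ref{ode}) for $\kappa$ and $q_{12}$, the off-diagonal coefficients, the source $-rq_1$ and the initial values are all nonnegative. Hence $\kappa\ge0$, which means $P_s\ge P_a$. The covariance $V=P_{ee}-p_1p_2=q_{12}-q_1q_2$ starts at zero and obeys
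\begin{equation}
V'=-4V+(1-r)(1+r-re^{-2y})\,\kappa ,
\end{equation}
so $V\ge0$. The excitations are thus bunched at all times, initially by the factor $5/4$ implied by Eq.~(\ref{short}). In terms of the four populations, $V=P_{gg}P_{ee}-P_{eg}P_{ge}$. Positivity of $\rho$ then gives
\begin{equation}
\kappa^2\le P_{eg}P_{ge}\le P_{gg}P_{ee}.
\end{equation}
Since $\kappa$ is the only coherence, the partial transpose is positive, which for two qubits implies separability \cite{Horodecki}. Separability under broadband thermal driving was also noted for qubits on a single waveguide \cite{Agusti}. To obtain an entangled Dicke state we must therefore use the photons.

Consider the outcome in which no right-moving photon is found and the numbers of $\uparrow$ and $\downarrow$ photons differ by $m$. It is extracted by setting $\zeta_R=0$ and $\zeta_\uparrow=\zeta_\downarrow^*=e^{i\varphi}$ and taking the coefficient of $e^{im\varphi}$. Equation~(\ref{bound}) is uniform in $\varphi$, so it applies to this outcome. In Eq.~(\ref{Lz}), each $\uparrow$ photon raises $\hat N$ by one and each $\downarrow$ photon lowers it. The conditional state is therefore the $m$-excitation block $\rho^{(m)}$ of the solution of
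\begin{equation}
\dot\rho=-i[H_c,\rho]+\gamma(n+1)\mathcal D[J]\rho+\gamma n\mathcal D[J^\dagger]\rho-\frac\gamma2\{nN+\hat N,\rho\}.\label{her}
\end{equation}
Its probability is $\mathcal P_m=\Tr\rho^{(m)}$ and its fidelity is $\mathcal F_m=\bra{D_m}\rho^{(m)}\ket{D_m}/\mathcal P_m$. The lowest-order term of $\rho^{(m)}$ consists of $m$ upward jumps. For any acceleration we thus have $\mathcal F_m\to1$ and $\mathcal P_m\simeq(\gamma nT)^mN!/(N-m)!$ as $T\to0$. To reach probabilities of order one, we fix
\begin{equation}
x=N\gamma nT
\end{equation}
and bound both quantities uniformly in $N$.

Only $H_c$ in Eq.~(\ref{her}) leads out of the symmetric subspace. The amplitude of $H_c\ket{D_m}$ on a set $I$ of $m$ excited atoms is that of $\ket{D_m}$ multiplied by
\begin{equation}
\frac{i\gamma}2\sum_{j\in I,\;l\notin I}{\rm sgn}(l-j)=\frac{i\gamma}2\sum_{j\in I}(N+1-2j).
\end{equation}
The numbers $N+1-2j$ have mean zero and variance $(N^2-1)/3$. Averaging the square over $I$, which is sampling without replacement, gives
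\begin{equation}
\|H_c\ket{D_m}\|^2=\frac{\gamma^2}{12}\,m(N-m)(N+1)\le\frac{\gamma^2N^2m}{12}.\label{Hc}
\end{equation}
Equation~(\ref{her}) also gives $d\Tr(\hat N\rho)/dT\le\gamma n\Tr([J,J^\dagger]\rho)\le\gamma nN$, so $\Tr(\hat N\rho)\le x$.

Let $\Pi$ project onto the symmetric subspace, and let $\epsilon=\Tr[(1-\Pi)\rho]$. The dissipators leave $\epsilon$ unchanged because $J$ commutes with $\Pi$, and the last term of Eq.~(\ref{her}) can only lower it. Equation~(\ref{Hc}) implies $\Pi H_c^2\Pi\le\gamma^2N^2\hat N/12$. By the Cauchy--Schwarz inequality,
\begin{equation}
\dot\epsilon\le2\big|\Tr[(1-\Pi)H_c\Pi\rho]\big|\le2\sqrt\epsilon\,\sqrt{\Tr(\Pi H_c^2\Pi\rho)}\le2\sqrt\epsilon\;\gamma N\sqrt{x/12}.
\end{equation}
Integrating from $\epsilon=0$ yields
\begin{equation}
\sum_m\mathcal P_m(1-\mathcal F_m)=\epsilon\le\frac{x^3}{27n^2}.\label{fid}
\end{equation}

For the probabilities, we compare the generator of Eq.~(\ref{her}) with its part proportional to $n$, namely $\gamma n(\mathcal D[J]+\mathcal D[J^\dagger]-N)$. The latter evolves the ground state into $e^{-x}\sum_m\pi_m(x)\ket{D_m}\bra{D_m}$, where $\pi_m$ is the distribution of the birth--death process
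\begin{equation}
N\frac{d\pi_m}{dx}=m(N-m+1)(\pi_{m-1}-\pi_m)+(m+1)(N-m)(\pi_{m+1}-\pi_m),\qquad \pi_m(0)=\delta_{m0}.
\end{equation}
Its mean grows at the rate $1-2\langle m\rangle/N$, so $\langle m\rangle\le x$. The difference of the two generators, applied to $\ket{D_m}\bra{D_m}$, has trace norm at most
\begin{equation}
2\|H_c\ket{D_m}\|+2\gamma m(N-m+1)+\gamma m\le4\gamma Nm .
\end{equation}
The evolution (\ref{her}) does not increase the trace norm of Hermitian operators. Duhamel's formula then gives
\begin{equation}
|\mathcal P_m-e^{-x}\pi_m(x)|\le\frac4n\int_0^xx'\,dx'=\frac{2x^2}n.\label{prob}
\end{equation}

It remains to bound $\pi_m$ from below, for which we keep only the paths with $m$ upward jumps and no others. The product of their rates is $m!\prod_{i<m}(1-i/N)\ge m!\,e^{-m}$, and the total rate of leaving any level up to $m$ is at most $2m+1$. Hence $\pi_m\ge(x/e)^me^{-(2m+1)x}$. Choosing $x=1/2$ in Eqs.~(\ref{fid}) and (\ref{prob}), we find for every $N$ and every $1\le m\le N$
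\begin{equation}
\mathcal P_m\ge\frac1{e\,(2e^2)^m}-\frac1{2n},\qquad 1-\mathcal F_m\le\frac1{216\,n^2\,\mathcal P_m}.\label{main}
\end{equation}
For $m=1$, the same paths give $\pi_1\ge\int_0^xe^{-x'}e^{-3(x-x')}dx'=(e^{-x}-e^{-3x})/2$. At $x=\frac12\ln2$ this means $e^{-x}\pi_1\ge1/8$. For $n\ge4$ and every $N$, the $W$ state is therefore prepared with
\begin{equation}
\mathcal P_1\ge\frac18-\frac1{4n},\qquad \mathcal F_1\ge1-\frac1{40n^2}.\label{Wstate}
\end{equation}
Since $n\simeq a/2\pi\omega$ for $a\gg\omega$, the infidelity of each Dicke state falls at least as fast as $(\omega/a)^2$, while its probability stays finite. Neither Eq.~(\ref{main}) nor Eq.~(\ref{Wstate}) depends on the number of atoms or on their positions.

\section{Summary and Discussion}

We have obtained the weak-coupling dynamics of $N$ atoms on shifted Rindler trajectories for the full field and for all times. The horizons order the atoms, the redshift removes the separations from the left-moving field, and the blueshift makes the right-moving fields independent. The result is the cascaded master equation (\ref{ME}), with the error bound (\ref{bound}). For two atoms it replaces the lowest-order fringes by the closed forms (\ref{Pee}) and (\ref{Psa}), which favor the symmetric state at every separation but never entangle the atoms. For $N$ atoms it shows how the linear scaling of the excitation probability breaks down through shadowing. With photon counting it yields every symmetric Dicke state, with the probabilities and fidelities of Eqs.~(\ref{main}) and (\ref{Wstate}).

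These results concern a field in $1+1$ dimensions and ideal counters. The limit of weak coupling is taken at fixed $N$ and acceleration, so the coupling needed to reach it may depend on both. We have not determined whether three or more atoms can become entangled when the photons are ignored. That question, and the effect of counter inefficiency, are left for future work.

\end{document}
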